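\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\be}{{\boldsymbol\eta}}
\newcommand{\fb}{\overline f}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}

\title{An Elementary Proof of the Semimartingale Identity\\
for Multidimensional Diffusions under Censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous semimartingale is censored by projecting it onto a randomly moving
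polyhedron. Huang proved that the censored process is again a semimartingale,
that the finite-variation correction in its It\^o decomposition does not charge
the visible times, and that the censored and latent processes have the same
stochastic integrals over those times. That proof relies on multi-parametric
quadratic programming, a representation theorem for piecewise affine functions,
and Bouleau's generalized It\^o formula. We give a short proof that uses none of
them. A telescoping sum expresses the projection through maxima and minima of
affine functions, so the scalar Tanaka formula suffices in every dimension. We
also reprove the resulting oracle inequality for drift estimation, without
Talagrand's inequality and with a smaller remainder.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a process $X$ in $\R^d$ can be seen only inside a closed convex set
$D(\theta(t))$, which moves with an auxiliary process $\theta$. What is recorded
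is the nearest point of that set, along with a visibility flag:
\begin{equation}\label{eq:obs}
Y(t)=\Pi_{D(\theta(t))}X(t),\qquad
\delta(t)=\one_{\{X(t)\in\Int D(\theta(t))\}}.
\end{equation}
Huang~\cite{huang} introduced this scheme in order to estimate the drift of a
diffusion from censored paths. The central result of that paper,
\cite[Theorem~2.6]{huang}, concerns moving polyhedra. It describes an It\^o
decomposition of $Y$ at the visible times and gives the identity
\begin{equation}\label{eq:identity}
\int_0^T\delta(t)\Phi(t)\,dY(t)=\int_0^T\delta(t)\Phi(t)\,dX(t)
\end{equation}
for predictable integrands $\Phi$. Our purpose is to prove this theorem,
including the semimartingale property of $Y$, by elementary means.

For $Y=X\wedge\theta$ in dimension one, the result follows from Tanaka's formula;
see \cite[Section~1]{huang}. Gobet~\cite[Proposition~3.1]{gobet} reduces the
projection onto a fixed $C^3$ domain to the same formula. For polyhedra, the
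argument of \cite{huang} takes a longer route. The projection is piecewise affine
by the theory of Bemporad et al.~\cite{bemporad}, hence locally a difference of
convex functions by Kripfganz and Schulze~\cite{ks}. A theorem of
Bouleau~\cite{bouleau} then decomposes $Y$. The subgradients are modified chart
by chart on a countable cover, a second result of \cite{bouleau} locates the
correction term, and \eqref{eq:identity} comes last.

We use two observations instead. First, each coordinate of the projection is
continuous and always equals one of finitely many affine functions. It is
therefore the smallest of their values plus the gaps between consecutive values
that lie beneath it. By continuity, it cannot cross a gap while that gap stays
open. This gives a closed formula (Lemma~\ref{lem:gap}) to which Tanaka's formula
applies. Second, once $Y$ is a semimartingale, \eqref{eq:identity} holds because
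suitable Riemann sums vanish term by term. The assertion about the correction
term is then a consequence of \eqref{eq:identity}, rather than a step towards it.

Several ingredients have precedents. Max--min representations of piecewise affine
functions are due to Gorokhovik and Zorko~\cite{gz}, Bartels, Kuntz and
Scholtes~\cite{bks}, and Ovchinnikov~\cite{ov}. The proof in \cite{ov} is an
induction over the regions of a hyperplane arrangement; Lemma~\ref{lem:gap} is an
additive variant that needs no regions and no induction. Active constraints are
used as in \cite{bemporad}. The iteration of Tanaka's formula for a maximum of
affine functions appears in Grinberg~\cite[Section~4]{grinberg}, and the
lexicographic choice of a subgradient in Nesterov~\cite{nesterov}. The locality
of stochastic integrals on random open sets is classical; see
Schwartz~\cite{schwartz} and Zheng~\cite{zheng}. We prove what we need of each of
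these, from textbook facts on stochastic integrals and convex functions.

The principal statistical consequence of \eqref{eq:identity} is an oracle
inequality \cite[Theorem~3.10]{huang} for a bandwidth rule of Goldenshluger and
Lepski~\cite{gl}. It is obtained there from the Talagrand inequality of Klein and
Rio~\cite{kr}, which also underlies the related deviation bound of Einmahl and
Li~\cite{el}. We replace it by the concavity of the square root and a scalar
Chernoff bound. Expanding a smooth function of the norm along the partial sums is
an idea of Pinelis~\cite{pinelis}, and a similar reduction to a scalar martingale
is used by Cutkosky and Mehta~\cite{cm}.

Section~\ref{sec:model} states the main theorem and describes the diffusion
model. Section~\ref{sec:kernel} treats the drift estimator. The whole proof of
the main theorem is in Appendix~\ref{app:model}, and the statistical proofs are
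in Appendix~\ref{app:kernel}.

\medskip
\textit{Notation.} We write $y^+=\max(y,0)$, $|\cdot|$ for the Euclidean norm,
and $e_1,e_2,\ldots$ for the canonical basis. Vector inequalities are read
coordinate by coordinate. The norms of $L^r(\R^d)$ and $L^r(I)$ are $\|\cdot\|_r$
and $\|\cdot\|_{r,I}$. A function is \emph{polyhedral} if it is the maximum of
finitely many affine functions, and those attaining the maximum at $z$ are
\emph{active} at $z$. Sums of polyhedral functions are polyhedral.

\section{Model and assumptions}\label{sec:model}

\subsection{The censored process as a semimartingale}

Let $\Theta\subset\R^p$ be open. On a filtered probability space satisfying the
usual conditions, let $Z=(\theta,X)$ be a continuous semimartingale on $[0,T]$
with values in $O:=\Theta\times\R^d$. Put
\[
F(\theta,x):=\Pi_{D(\theta)}x,\qquad
\mathcal U_D:=\{(\theta,x)\in O:x\in\Int D(\theta)\},
\]
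so that $Y=F(Z)$ and $\delta=\one_{\mathcal U_D}(Z)$. The geometric hypothesis is
that of \cite[Assumption~2.2]{huang}.

\begin{assumption}\label{ass:poly}
There are a matrix $M\in\R^{m\times d}$ and an affine map $c:\R^p\to\R^m$ such
that, for each $\theta\in\Theta$, we have $D(\theta)=\{y:My\le c(\theta)\}$ and
the set $\{y:My<c(\theta)\}$ is nonempty.
\end{assumption}

The latter set is then $\Int D(\theta)$. The following deterministic lemma is the
key to the proof.

\begin{lemma}\label{lem:gap}
Let $f$ be a continuous real function on a convex subset $Q$ of a Euclidean
space. Let $\ell_1,\ldots,\ell_n$ be affine functions with
$f(z)\in\{\ell_1(z),\ldots,\ell_n(z)\}$ for all $z\in Q$. Then there is a family
$\mathcal J$ of nonempty proper subsets of $\{1,\ldots,n\}$ such that, on $Q$,
\begin{equation}\label{eq:gap}
f=\min_{k}\ell_k+\sum_{J\in\mathcal J}
\Bigl(\min_{k\notin J}\ell_k-\max_{k\in J}\ell_k\Bigr)^+ .
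\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:gap}. Nothing more is needed for
\eqref{eq:identity}. However, the decomposition in \cite{huang} is required to
have a difference of subgradients as its integrand, so we fix a choice of
subgradient. For a convex function $g$ on an open convex set, let $g^*(z)$ be the
lexicographically largest element of the subdifferential $\partial g(z)$.

\begin{lemma}\label{lem:lex}
The map $g^*$ is Borel. If $g$ is polyhedral, then $g^*(z)$ is the
lexicographically largest gradient among the affine functions active at $z$. If
$f=g-h$ near $z$ with $g,h$ convex, then $f^*(z):=g^*(z)-h^*(z)$ does not depend
on the choice of $g$ and $h$.
\end{lemma}

These standard facts are checked in Appendix~\ref{app:lex}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:poly}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
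\item $Y$ is a continuous semimartingale, and \eqref{eq:identity} holds for every
real predictable $\Phi$ for which the integrals are defined.
\item For each $j\le d$, the function $F_j$ is a difference of two polyhedral
functions, and
\begin{equation}\label{eq:decomp}
Y_j(t)=Y_j(0)+\int_0^tF_j^*(Z(s))^\top dZ(s)+A_j(t),
\end{equation}
where $A_j$ is continuous, adapted and of finite variation, with $A_j(0)=0$.
Moreover,
\begin{equation}\label{eq:visible}
F_j^*=e_{p+j}\ \text{ on }\mathcal U_D,\qquad
\int_0^T\delta(t)\,d|A_j|(t)=0\quad\text{a.s.}
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}.

\begin{remark}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In \cite{huang}, one fixes a countable cover of $O$ with local
representations $F_j=G_{j,n}-H_{j,n}$ by convex functions. Theorem~2.6 of that
paper asserts \eqref{eq:identity}, and that measurable subgradients can be chosen
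so that the decomposition built from their differences satisfies
\eqref{eq:visible}. By Lemma~\ref{lem:lex}, the choices $G_{j,n}^*,H_{j,n}^*$ have
difference $F_j^*$ on every chart. Hence Theorem~\ref{thm:main} gives that result
for every cover and all local representations.
\item The proof exhibits $2A_j$ as a finite signed sum of local times at zero of
scalar semimartingales.
\item Part (i) extends to the centered ball whose radius $r$ is a positive
continuous semimartingale. Indeed, $Y=rX/\sqrt{r^2\vee|X|^2}$ is a semimartingale
by the formulas of It\^o and Tanaka, and Step~2 of the proof applies with
$R=r-|X|$.
\end{enumerate}
\end{remark}

\subsection{The diffusion model and its visible occupation density}

For estimation, one observes \eqref{eq:obs} for $N$ copies
$(X^{(i)},\theta^{(i)})$ of $(X,\theta)$, where
\[
dX(t)=b(X(t))\,dt+\Sigma(X(t))\,dW(t),\qquad X(0)=x_0\in\R^d,
\]
and $W$ is a $q$-dimensional Brownian motion.

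\begin{assumption}\label{ass:sde}
The maps $b$ and $\Sigma$ are Lipschitz, $\Sigma$ is bounded, and
$\Sigma\Sigma^\top$ is uniformly elliptic. The pairs $(W^{(i)},\theta^{(i)})$ are
i.i.d.\ with independent components. Each $\theta^{(i)}$ is a continuous
$\Theta$-valued semimartingale in the augmented filtration generated by all the
pairs.
\end{assumption}

Fix $t_0\in(0,T)$ and put $\tau:=T-t_0$. As in \cite{huang}, we use the density
bounds of Menozzi, Pesce and Zhang~\cite[Theorem~1.2(i)]{mpz}, applied with the
square coefficient $(\Sigma\Sigma^\top)^{1/2}$. They bound the density $p_t$ of
$X(t)$ above and below by multiples of Gaussian densities with variance
proportional to $t$, centered on a continuous deterministic curve. In particular,
for some constant $C$,
\begin{equation}\label{eq:density}
C^{-1}e^{-C|x|^2}\le p_t(x)\le Ce^{-|x|^2/C},\qquad t\in[t_0,T],\ x\in\R^d.
\end{equation}
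Define $\fb(x):=\tau^{-1}\int_{t_0}^T\PP(x\in\Int D(\theta(t)))\,p_t(x)\,dt$. Then
$(1+|b|^2)\fb$ is bounded and integrable, and $0<\int\fb\le1$. Since $X$ and
$\theta$ are independent,
\begin{equation}\label{eq:occupation}
\E\,\frac1\tau\int_{t_0}^T\delta(t)\phi(X(t))\,dt=\int\phi\fb
\qquad\text{for Borel }\phi\ge0.
\end{equation}

The drift is estimated on a compact set $I$ with $m_I:=\inf_I\fb>0$. This covers
the setting of \cite{huang}, where $\PP(I\subset\Int D(\theta(t_\star)))>0$ for
some $t_\star\in[0,T]$ and $t_0$ is small enough. Indeed, the process
$\min_{x\in I}\min_k(c(\theta(t))-Mx)_k$ is continuous. For some $\varepsilon>0$,
it therefore stays positive on $[0,T]\cap[t_\star-\varepsilon,t_\star+\varepsilon]$
with positive probability. By \eqref{eq:density}, $m_I>0$ whenever
$t_0<T\wedge(t_\star+\varepsilon)$.

\section{Kernel estimation of the drift}\label{sec:kernel}

\subsection{The estimators}

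\begin{assumption}\label{ass:kernel}
The kernel $K\in L^1(\R^d)\cap L^\infty(\R^d)$ is even. For $N\ge2$, the nonempty
grid $\mathcal H_N\subset(0,1]^d$ has at most $C_{\mathcal H}N^2$ elements, each
satisfying $N\prod_jh_j\ge1$.
\end{assumption}

Let $K_\bh(x):=K(x_1/h_1,\ldots,x_d/h_d)/\prod_jh_j$. We treat the numerator
$u=b\fb$ and the denominator $u=\fb$ of the Nadaraya--Watson ratio together, by
setting
\[
\widehat u_\bh(x):=\frac1{N\tau}\sum_{i=1}^N\int_{t_0}^T
\delta^{(i)}(t)K_\bh(Y^{(i)}(t)-x)\,d\Gamma^{(i)}(t),
\qquad V(\bh):=\frac{c_u\|K\|_2^2}{N\prod_jh_j}.
\]
For the numerator, $\Gamma^{(i)}=Y^{(i)}$ and
$c_u=2\int(|b|^2+\tau^{-1}\Tr\Sigma\Sigma^\top)\fb$. For the denominator,
$\Gamma^{(i)}(t)=t$ and $c_u=1$. In both cases $0<c_u<\infty$.

\subsection{Data-driven choice of the bandwidths}

Take constants $\kappa'\ge\kappa>0$, which may differ in the two cases. The rule
of \cite{huang} selects a minimizer $\widehat\bh\in\mathcal H_N$ of
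$\Delta(\bh)+\kappa'V(\bh)$, where
\[
\Delta(\bh):=\max_{\be\in\mathcal H_N}
\bigl(\|K_\be*\widehat u_\bh-\widehat u_\be\|_2^2-\kappa V(\be)\bigr)^+.
\]
Write $\widehat{bf}$ and $\widehat f$ for the two selected estimators, and put
$\widehat b:=(\widehat{bf}/\widehat f)\one_{\{\widehat f>m_I/2\}}$. One deviation
bound is enough to analyze this rule.

\begin{lemma}\label{lem:dev}
Let $\xi_1,\ldots,\xi_N$, $N\ge2$, be i.i.d.\ centered elements of a separable
real Hilbert space, with average $\bar\xi$. Suppose that, for some $s\ge0$ and
$v,B>0$,
\[
\E\|\xi_1\|^2\le s^2,\qquad \E\|\xi_1\|^{20}\le Bs^{20},\qquad
\sup_{\|\psi\|\le1}\E\langle\xi_1,\psi\rangle^2\le v.
\]
Then, with $C$ depending only on $B$,
\[
\E\Bigl(\|\bar\xi\|^2-\frac{4(s^2+256\,v\log N)}{N}\Bigr)^+\le\frac{Cs^2}{N^4}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:dev}. To state rates, let
$\boldsymbol\alpha\in(0,\infty)^d$, $r_j:=\lceil\alpha_j\rceil-1$ and
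$\overline\alpha:=d/\sum_j\alpha_j^{-1}$. A function $u$ has \emph{Nikol'skii
smoothness} $\boldsymbol\alpha$ if, for each $j$, its weak derivatives
$\partial_j^lu$, $0\le l\le r_j$, lie in $L^2$ and, for some $L$,
\[
\|\partial_j^{r_j}u(\cdot+ye_j)-\partial_j^{r_j}u\|_2\le L|y|^{\alpha_j-r_j},
\qquad y\in\R.
\]
The kernel has \emph{order} $\boldsymbol\alpha$ if $K(x)=\prod_jk_j(x_j)$, where
$\int k_j=1$, $\int|y|^{\alpha_j}|k_j(y)|\,dy<\infty$, and
$\int y^lk_j(y)\,dy=0$ for $1\le l\le r_j$.

\begin{theorem}\label{thm:oracle}
Let Assumptions~\ref{ass:poly}, \ref{ass:sde} and~\ref{ass:kernel} hold, with
$m_I>0$ and $\kappa'\ge\kappa\ge8(1+\|K\|_1)^2$. Put
$\mathcal R_N(u):=\min_{\bh\in\mathcal H_N}\{\|K_\bh*u-u\|_2^2+\kappa'V(\bh)\}$.
There is a constant $C$ such that, for all $N\ge2$,
\begin{align}
\E\|\widehat u_{\widehat\bh}-u\|_2^2
&\le C\Bigl(\mathcal R_N(u)+\frac{\log N}N\Bigr),
\qquad u\in\{b\fb,\fb\},\label{eq:oracle}\\
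\E\|\widehat b-b\|_{2,I}^2
&\le C\,\frac{1\vee\|b\|_{\infty,I}^2}{m_I^2}
\Bigl(\mathcal R_N(b\fb)+\mathcal R_N(\fb)+\frac{\log N}N\Bigr).\label{eq:ratio}
\end{align}
Suppose further that $b\fb$ and $\fb$ have Nikol'skii smoothness
$\boldsymbol\gamma$ and $\boldsymbol\beta$, that $K$ has both orders, and that
$\mathcal H_N$ contains every $(2^{-l_1},\ldots,2^{-l_d})$ with integers
$l_j\ge0$ and $\sum_jl_j\le\log_2N$. Then
\begin{equation}\label{eq:rate}
\E\|\widehat b-b\|_{2,I}^2
=O\bigl(N^{-2\overline\gamma/(2\overline\gamma+d)}
+N^{-2\overline\beta/(2\overline\beta+d)}\bigr).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:oracle}.

\begin{remark}
Theorem~\ref{thm:oracle} contains \cite[Theorem~3.10]{huang}. That result requires
$\kappa\ge72(1\vee\|K\|_1^2)$, whereas our threshold is at most
$32(1\vee\|K\|_1^2)$. It assumes $|\mathcal H_N|=O(N(\log N)^d)$ together with an
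exponential summability condition on the grid, and its proof gives the remainder
$(\log N)^{d+6}/N$. Both grids for which rates are stated there contain the
dyadic bandwidths above.
\end{remark}

\section{Concluding remarks}

The polyhedral structure matters only in showing that $Y$ is a semimartingale.
After that, \eqref{eq:identity} needs only that $\mathcal U_D$ is open, since
Step~2 below can be run with $R=1\wedge\operatorname{dist}(Z,\mathcal U_D^c)$.

Bouleau's theorem gives a decomposition for \emph{every} measurable choice of
subgradients, as recorded in \cite[Proposition~2.5(ii)]{huang}. The main theorem
asks for one good choice, so we neither use nor reprove that statement. The
minimax lower bounds of \cite[Section~4]{huang} are separate results and are not
revisited here.

\appendix
\numberwithin{equation}{section}

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

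We use three facts about a real continuous semimartingale $S$, all from Revuz and
Yor~\cite{ry}.
\begin{itemize}[leftmargin=*]
\item \emph{Tanaka's formula} (Theorem~VI.1.2):
$dS^+=\one_{\{S>0\}}dS+\frac12dL$, where the local time $L$ is continuous,
adapted and nondecreasing.
\item \emph{Riemann sums} (Proposition~IV.2.13): if $\chi$ is bounded, continuous
and adapted, the left Riemann sums converge in probability to $\int_0^t\chi\,dS$
as the mesh tends to zero.
\item \emph{Dominated convergence} (Theorem~IV.2.12): if uniformly bounded
predictable processes $\chi_n$ converge pointwise to $\chi$, then
$\int_0^t\chi_n\,dS\to\int_0^t\chi\,dS$ in probability.
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:gap}}\label{app:gap}

For a nonempty proper subset $J$ of $\{1,\ldots,n\}$, the set
\[
Q_J:=\Bigl\{z\in Q:\max_{k\in J}\ell_k(z)<\min_{k\notin J}\ell_k(z)\Bigr\}
\]
is convex, hence connected. At each of its points, exactly one of the closed
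conditions $f\le\max_{k\in J}\ell_k$ and $f\ge\min_{k\notin J}\ell_k$ holds. So
the same one holds throughout $Q_J$. Let $\mathcal J$ consist of those $J$ for
which it is the second.

Fix $z\in Q$. Let $v_1<\cdots<v_r$ be the distinct values of the $\ell_k(z)$, and
let $f(z)=v_s$. The sets $J$ with $z\in Q_J$ are exactly
$J_i:=\{k:\ell_k(z)\le v_i\}$ for $i<r$, and $J_i\in\mathcal J$ if and only if
$i<s$. The right side of \eqref{eq:gap} at $z$ is thus
$v_1+\sum_{i<s}(v_{i+1}-v_i)=v_s$. \qed

\subsection{Proof of Lemma~\ref{lem:lex}}\label{app:lex}

The set $\partial g(z)$ is nonempty, compact and convex, and its support function
is the directional derivative $g'(z;\cdot)$ \cite[Theorem~23.4]{rock}. Hence it
depends only on $g$ near $z$, it is additive in $g$, and for polyhedral $g$ it is
the convex hull of the active gradients. This last fact gives the second
assertion. The lexicographic order is compatible with addition, so
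$(g+h)^*=g^*+h^*$. If $g-h=\tilde g-\tilde h$ near $z$, applying this to
$g+\tilde h=\tilde g+h$ gives the third assertion.

For measurability, put $\sigma_1:=g'(z;\cdot)$ and
$\sigma_{i+1}:=\sigma_i'(e_i;\cdot)$. If $\sigma_i$ is the support function of a
compact convex set, then $\sigma_{i+1}$ is that of the face on which the $i$th
coordinate is largest \cite[Corollary~23.5.3]{rock}. So $g_i^*(z)=\sigma_i(e_i)$,
which is an iterated pointwise limit of Borel functions of $z$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Strict feasibility is preserved by convex combinations. Replacing $\Theta$ by its
convex hull, which is open, we may therefore assume that $O$ is convex.

\medskip\noindent\emph{Step 1: $Y$ is a semimartingale.}
Let $y=F(\theta,x)$, and let $E$ index the constraints that are equalities at
$y$. Near $y$, the affine space $\{w:M_Ew=c_E(\theta)\}$ lies in $D(\theta)$. So
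$y$ is a local, hence global, minimizer of $|w-x|$ on that space. This means that
\[
F(\theta,x)=x-M_E^\dagger\bigl(M_Ex-c_E(\theta)\bigr),
\]
where $\dagger$ denotes the Moore--Penrose inverse and the right side is $x$ if
$E=\emptyset$. Thus $F$ agrees at each point with one of $2^m$ fixed affine maps.

The distance $\rho(\theta,x):=\min\{|w-x|:Mw\le c(\theta)\}$ is convex on $O$,
because the constraints are jointly affine in $(w,\theta)$. Being finite, it is
continuous. If $z_n\to z=(\theta,x)$ in $O$, then $F(z_n)$ is therefore bounded,
and each limit point $w$ satisfies $Mw\le c(\theta)$ and $|w-x|=\rho(z)$. Hence
$w=F(z)$, and $F$ is continuous.

Lemma~\ref{lem:gap} now puts each $F_j$ in the form \eqref{eq:gap}. By Tanaka's
formula, positive parts, maxima and minima of continuous semimartingales are
continuous semimartingales. So $Y_j=F_j(Z)$ is one.

\medskip\noindent\emph{Step 2: the identity.}
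The process $R:=\min_k(c(\theta)-MX)_k$ is continuous and adapted,
$\delta=\one_{\{R>0\}}$, and $S:=Y_j-X_j$ vanishes whenever $R>0$. Put
$\chi_n:=1\wedge(nR-1)^+$ and consider the Riemann sums
\[
\sum_i\chi_n(t_i)\bigl(S(t_{i+1})-S(t_i)\bigr).
\]
If $\chi_n(t_i)\ne0$, then $R(t_i)>1/n$. On each path, once the mesh is small
enough, uniform continuity also gives $R(t_{i+1})>0$, so every term is zero.
Hence $\int_0^\cdot\chi_n\,dS=0$. Since $\chi_n\to\delta$ boundedly,
\begin{equation}\label{eq:local}
\int_0^\cdot\delta\,dY_j=\int_0^\cdot\delta\,dX_j .
\end{equation}
Integrating $\Phi$ against both sides proves (i).

\medskip\noindent\emph{Step 3: the decomposition.}
In \eqref{eq:gap}, the term indexed by $J$ equals $g_J^+-g_J$, where
$g_J:=\max_{k\in J,\,l\notin J}(\ell_k-\ell_l)$. Hence $F_j=G-H$ with the
polyhedral functions
\[
G:=\sum_{J\in\mathcal J}g_J^+,\qquad
H:=\max_k(-\ell_k)+\sum_{J\in\mathcal J}g_J .
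\]
Write $G=\max(a_1,\ldots,a_r)$, listing the affine functions $a_k$ in
lexicographically nonincreasing order of their gradients. The partial maxima
satisfy $G_k=G_{k-1}+(a_k-G_{k-1})^+$, so Tanaka's formula gives
\[
dG_k(Z)=\one_{\{a_k(Z)\le G_{k-1}(Z)\}}\,dG_{k-1}(Z)
+\one_{\{a_k(Z)>G_{k-1}(Z)\}}\nabla a_k^\top dZ+\tfrac12dL_k
\]
with a local time $L_k$. By induction, $G(Z)$ is a stochastic integral against
$Z$ plus a continuous nondecreasing process, and the integrand is the gradient of
the first active $a_k$. By Lemma~\ref{lem:lex}, this integrand is $G^*(Z)$.
Subtracting the same formula for $H$ gives \eqref{eq:decomp}. (Unrolling the
induction, $2A_j$ is a finite signed sum of terms $\int\chi\,dL$, with $L$ the
local time of a semimartingale $S'$ and $\chi$ a predictable indicator. It is in
this sense, of local times restricted to predictable sets, that the remark after
the theorem is meant.)

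On the open set $\mathcal U_D$, we also have the representation $F_j=x_j-0$. So
$F_j^*=e_{p+j}$ there, by Lemma~\ref{lem:lex}. Integrating $\delta$ against
\eqref{eq:decomp} and using \eqref{eq:local}, we get
\[
\int_0^\cdot\delta\,dA_j=\int_0^\cdot\delta\,dY_j-\int_0^\cdot\delta\,dX_j=0 .
\]
Almost surely, the signed measure $\delta\,dA_j$ is therefore zero, and so is its
total variation $\delta\,d|A_j|$. This proves \eqref{eq:visible}. \qed

\section{Proofs for Section~\ref{sec:kernel}}\label{app:kernel}

\subsection{Proof of Lemma~\ref{lem:dev}}\label{app:dev}

Put $\lambda:=32\log N\ge1$, $\varsigma^2:=s^2+8v\lambda$,
$\zeta_k:=\xi_k/(\varsigma\sqrt N)$ and $S_k:=\zeta_1+\cdots+\zeta_k$, with
$S_0=0$. Let $\varphi(x):=(1+\|x\|^2)^{1/2}\ge1$. By concavity of the square root,
\[
\varphi(S_k)-\varphi(S_{k-1})\le
w_k:=\Bigl\langle\frac{S_{k-1}}{\varphi(S_{k-1})},\zeta_k\Bigr\rangle
+\frac{\|\zeta_k\|^2}2,
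\qquad\text{so}\qquad \|S_N\|\le1+\sum_{k=1}^Nw_k .
\]
Let $\E_k$ denote expectation given $\xi_1,\ldots,\xi_{k-1}$. The vector
$S_{k-1}/\varphi(S_{k-1})$ has norm at most one, so
\[
\E_kw_k\le\frac1{2N},\qquad
\E_kw_k^2\le\frac{2v}{\varsigma^2N}+\frac{\E\|\zeta_k\|^4}2
\le\frac1{4\lambda N}+\frac C{N^2}.
\]
Since $e^y\one_{\{y\le1\}}\le1+y+y^2$ for all real $y$, it follows that
\[
\E_k\bigl[e^{\lambda w_k}\one_{\{\lambda w_k\le1\}}\bigr]
\le\exp\Bigl(\frac{3\lambda}{4N}+\frac{C\lambda^2}{N^2}\Bigr).
\]
As $\lambda^2/N$ is bounded, successive conditioning and Markov's inequality give
\[
\PP\Bigl(\sum_kw_k>1,\ \max_k\lambda w_k\le1\Bigr)\le Ce^{-\lambda/4}=CN^{-8}.
\]
If $\lambda w_k>1$, then $\|\zeta_k\|>1/(2\lambda)$. This happens for some $k$
with probability at most $N(2\lambda)^{20}BN^{-10}\le CN^{-8}$. Hence the event
$\{\|S_N\|>2\}=\{\|\bar\xi\|^2>4\varsigma^2/N\}$ has probability at most
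$CN^{-8}$. Since $\E\|\bar\xi\|^4\le\E\|\xi_1\|^4\le Cs^4$, the Cauchy--Schwarz
inequality finishes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:oracle}}\label{app:oracle}

Constants $C$ do not depend on $N$ or on the bandwidths. Let
$(a,\sigma)=(b,\Sigma)$ for the numerator and $(a,\sigma)=(1,0)$ for the
denominator, so that $u=a\fb$.

\medskip\noindent\emph{Step 1: moments.}
For even $g\in L^1\cap L^\infty$, define the $L^2$-valued integral
\[
\xi(g):=\frac1\tau\int_{t_0}^T\delta(t)\,g(\cdot-X(t))
\bigl[a(X(t))\,dt+\sigma(X(t))\,dW(t)\bigr].
\]
By the stochastic Fubini theorem \cite[Exercise~IV.5.17]{ry}, it agrees almost
everywhere with the integral computed at each point. By Theorem~\ref{thm:main},
$\widehat u_\bh$ is thus the average of $N$ independent copies of $\xi(K_\bh)$.
Bounded linear operators commute with Hilbert-valued integrals, so
$K_\be*\xi(K_\bh)=\xi(K_\be*K_\bh)$. In particular,
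$K_\be*\widehat u_\bh=K_\bh*\widehat u_\be$. For $\|\psi\|_2\le1$, we have
\begin{equation}\label{eq:moments}
\begin{aligned}
\E\xi(g)&=g*u, & \E\|\xi(g)\|_2^2&\le c_u\|g\|_2^2,\\
\E\|\xi(g)\|_2^{20}&\le C\|g\|_2^{20},\qquad &
\E\langle\xi(g),\psi\rangle^2&\le C\|g\|_1^2 .
\end{aligned}
\end{equation}
To see this, note that the drift part of $\xi(g)$ has norm at most
$\|g\|_2\,\tau^{-1}\int_{t_0}^T\delta|a(X)|\,dt$. The integrand $\Psi$ of the
martingale part has squared Hilbert--Schmidt norm
$\tau^{-2}\|g\|_2^2\,\delta\Tr\sigma\sigma^\top(X)$. The first line of
\eqref{eq:moments} then follows from \eqref{eq:occupation}, Jensen's inequality
and the It\^o isometry. The third bound follows from \eqref{eq:density} and the
Burkholder--Davis--Gundy inequality in Hilbert space \cite[Lemma~3.1]{gm}, namely
$\E\|\int\Psi\,dW\|^{20}\le C\,\E(\int\|\Psi\|_{\mathrm{HS}}^2\,dt)^{10}$. For the
fourth, we have
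$\langle\xi(g),\psi\rangle
=\tau^{-1}\int_{t_0}^T\delta\,(g*\psi)(X)^\top[a(X)\,dt+\sigma(X)\,dW]$, so
\[
\E\langle\xi(g),\psi\rangle^2
\le2\int|g*\psi|^2\bigl(|a|^2+\tau^{-1}\Tr\sigma\sigma^\top\bigr)\fb
\le C\|g*\psi\|_2^2\le C\|g\|_1^2 .
\]
The first line of \eqref{eq:moments} also gives
\begin{equation}\label{eq:fixed}
\E\|\widehat u_\bh-u\|_2^2\le\|K_\bh*u-u\|_2^2+V(\bh).
\end{equation}

\medskip\noindent\emph{Step 2: the selection rule.}
Fix $\bh,\be\in\mathcal H_N$ and put $g:=K_\be*K_\bh-K_\be$. Then
\[
K_\be*\widehat u_\bh-\widehat u_\be=K_\be*(K_\bh*u-u)+\bar\xi_\be,
\]
where $\bar\xi_\be$ is the average of $N$ independent copies of
$\xi(g)-\E\xi(g)$. Young's inequality gives
$\|g\|_r\le(1+\|K\|_1)\|K_\be\|_r$ for $r=1,2$. By \eqref{eq:moments},
Lemma~\ref{lem:dev} applies with $v$ and $B$ independent of $N,\bh,\be$, and with
\[
s_\be^2:=(1+\|K\|_1)^2NV(\be)\le CN .
\]
Our condition on $\kappa$ gives $\kappa V(\be)\ge8s_\be^2/N$. Hence
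\[
\Delta(\bh)\le2\|K\|_1^2\|K_\bh*u-u\|_2^2+\frac{C\log N}N
+2\sum_{\be\in\mathcal H_N}
\Bigl(\|\bar\xi_\be\|_2^2-\frac{4(s_\be^2+256\,v\log N)}N\Bigr)^+ .
\]
The sum has at most $CN^2$ terms, each with mean at most $CN^{-3}$. Therefore
\begin{equation}\label{eq:Delta}
\E\Delta(\bh)\le2\|K\|_1^2\|K_\bh*u-u\|_2^2+\frac{C\log N}N .
\end{equation}
Now apply the comparison argument of \cite{gl}. Insert
$K_{\widehat\bh}*\widehat u_\bh=K_\bh*\widehat u_{\widehat\bh}$ and
$\widehat u_\bh$ between $\widehat u_{\widehat\bh}$ and $u$. Using
$\kappa\le\kappa'$ and the minimality of $\widehat\bh$, we get
\begin{align*}
\tfrac13\|\widehat u_{\widehat\bh}-u\|_2^2
&\le\Delta(\bh)+\kappa V(\widehat\bh)+\Delta(\widehat\bh)+\kappa V(\bh)
+\|\widehat u_\bh-u\|_2^2\\
&\le2\Delta(\bh)+2\kappa'V(\bh)+\|\widehat u_\bh-u\|_2^2 .
\end{align*}
With \eqref{eq:fixed} and \eqref{eq:Delta}, this proves \eqref{eq:oracle}.

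\medskip\noindent\emph{Step 3: the ratio and the rate.}
At each point of $I$,
\[
|\widehat b-b|\le\frac2{m_I}\bigl(|\widehat{bf}-b\fb|+|b|\,|\widehat f-\fb|\bigr).
\]
Where $\widehat f>m_I/2$, this follows from
$\widehat b-b=(\widehat{bf}-b\widehat f)/\widehat f$. Elsewhere, $\widehat b=0$
and $|\widehat f-\fb|\ge m_I/2$. Squaring, integrating and using
\eqref{eq:oracle} gives \eqref{eq:ratio}.

Finally, let $u$ have smoothness $\boldsymbol\alpha$. By Taylor's formula,
$u(\cdot-h_jye_j)-u$ is a polynomial in $y$ of degree at most $r_j$ with no
constant term, plus a remainder of $L^2$ norm at most $L|h_jy|^{\alpha_j}$.
Integration against $k_j(y)\,dy$ removes the polynomial. Smoothing one coordinate
at a time and using Young's inequality, we obtain the usual bound
$\|K_\bh*u-u\|_2\le C\sum_jh_j^{\alpha_j}$. Take
$h_j=2^{-\lfloor\omega_j\log_2N\rfloor}$ with
$\omega_j:=\overline\alpha/(\alpha_j(2\overline\alpha+d))$. Since
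$\sum_j\omega_j=d/(2\overline\alpha+d)<1$, this bandwidth lies in $\mathcal H_N$,
and it gives $\mathcal R_N(u)=O(N^{-2\overline\alpha/(2\overline\alpha+d)})$. This
rate dominates $(\log N)/N$, so \eqref{eq:rate} follows from \eqref{eq:ratio}.
\qed

\end{document}
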